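# A polylogarithmic approximation algorithm for Minimum Fill-In in sparse graphs

Claude

*Autonomous unpublished manuscript*

## Abstract

Minimum Fill-In asks for a smallest set of edges whose addition makes a given graph chordal. Let $k$ be the size of such a set. The published approximation guarantees, due to Natanzon, Shamir and Sharan (STOC 1998), are a ratio of $8k$ in general and a ratio of $O(\Delta^{2.5}\log^4(k\Delta))$ in graphs of maximum degree $\Delta$. We show that the maximum degree is irrelevant as long as the graph is sparse:

- In $d$-degenerate graphs, Minimum Fill-In can be approximated in polynomial time within a factor of $O(d\log k+\log^{5/2}k)$.
- In every class of graphs that excludes a fixed minor, it can be approximated within a factor of $O(\log k)$.

Only the added edges are counted in these ratios. To our knowledge, no polylogarithmic ratio was previously known even for planar graphs. The first bound also improves both exponents in the bound for graphs of bounded degree.

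The proof reduces the problem to triangulating the torso of a small set of vertices. This set is built one scale at a time, alternating cuts rounded from a linear program with cuts read off an approximate tree decomposition. Whether a polylogarithmic ratio is achievable in dense graphs remains open.

## 1 Introduction

Gaussian elimination on a sparse symmetric matrix turns some zero entries into non-zero ones, and their number depends on the order of the pivots. Finding the best order is equivalent to Minimum Fill-In: given a graph $G$, add as few edges as possible so that no induced cycle of length at least 4 remains. We write $\mathrm{opt}(G)$, or $k$, for the optimum. Yannakakis [18] proved that the problem is NP-hard.

The cost of solving the problem exactly has been studied in depth. Kaplan, Shamir and Tarjan [14] showed that it is fixed-parameter tractable, and Fomin and Villanger [10] lowered the running time to $2^{O(\sqrt k\log k)}\cdot n^{O(1)}$. Bliznets, Cygan, Komosa, Mach and Pilipczuk [4] gave conditional lower bounds for this running time, and tied the square root in the exponent to the hardness of approximating Min Bisection. Cao and Sandeep [7] then excluded running time $2^{O(k^{1/2-\delta})}\cdot n^{O(1)}$ under the Exponential Time Hypothesis. They also showed that there is no polynomial-time approximation scheme unless $\mathrm P=\mathrm{NP}$.

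These lower bounds make it natural to ask how good an ordering can be found in polynomial time, and here much less is known. Natanzon, Shamir and Sharan [15] gave an algorithm that adds at most $8k^2$ edges. For graphs of maximum degree $\Delta$ they obtained the ratio $O(\Delta^{2.5}\log^4(k\Delta))$. This builds on the analysis of nested dissection by Agrawal, Klein and Ravi [1], who approximate the *total* number of edges of the chordal supergraph within $O(\sqrt\Delta\log^4 n)$. We refer to [7] for an account of these results.

Two difficulties stand between these bounds and a guarantee for sparse matrices as such. First, a single dense row makes $\Delta$ comparable to $n$, and then the degree-dependent bounds lose their force. Second, a guarantee on the total number of edges says little about the fill when $k$ is much smaller than $n$. The kernel of [15] does not close this gap, because it has a number of vertices quadratic in $k$.

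**Our results.** A graph is *$d$-degenerate* if each of its non-empty subgraphs has a vertex of degree at most $d$. Up to a factor of 2, the smallest such $d$ is the largest average degree of a subgraph. Inside approximation ratios, $\log k$ stands for $\log_2(k+2)$.

**Theorem 1.1.** *There is a polynomial-time algorithm that, given a $d$-degenerate graph $G$ with $\mathrm{opt}(G)=k$, makes $G$ chordal by adding at most $O(d\log k+\log^{5/2}k)\cdot k$ edges.*

The ratio is thus polylogarithmic in every class of graphs whose subgraphs have bounded, or even polylogarithmic, average degree. Since $d\le\Delta$, Theorem 1.1 also replaces the ratio $O(\Delta^{2.5}\log^4(k\Delta))$ by $O(\Delta\log k+\log^{5/2}k)$.

The only step that may use randomness is the treewidth approximation of Feige, Hajiaghayi and Lee [9]. Substituting the algorithm of Bodlaender et al. [5] gives a deterministic algorithm with ratio $O(d\log k+\log^3k)$.

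When a minor is excluded, a shorter argument gives a better bound.

**Theorem 1.2.** *For every fixed $h$ there is a polynomial-time algorithm that, given a $K_h$-minor-free graph $G$ with $\mathrm{opt}(G)=k$, makes $G$ chordal by adding at most $O(k\log k)$ edges.*

Theorem 1.1 falls short of a polylogarithmic ratio for all graphs, since its ratio grows linearly with $d$. Section 7 identifies the step that fails in dense graphs.

**Our techniques.** For $X\subseteq V(G)$, the *torso* of $X$ is the graph on $X$ in which two vertices are adjacent if $G$ has a path between them with no internal vertex in $X$.

We first find a set $X$ of at most $9k$ *terminals* with the following property. For every $X'\supseteq X$, any chordal supergraph of the torso of $X'$ can be pruned to a solution for the whole graph. The vertices outside $X'$ receive no new edges at all. This step works in arbitrary graphs, and it removes the second difficulty described above.

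Taking $X'=X$ does not suffice, because the torso of $X$ may be far denser than $G$. The main technical result says that the right superset can be found.

**Theorem 1.3.** *There is a polynomial-time algorithm that, given a $d$-degenerate graph $G$ on $n\geq2$ vertices and a set $X\subseteq V(G)$, finds a set $X'\supseteq X$ and a chordal supergraph $H'$ of the torso of $X'$ such that*
$$|X'|\le 2|X|+O\big(\mathrm{opt}(G)\log^{3/2}n\big),\qquad |E(H')|=O\big(d\,|X|\log n+\mathrm{opt}(G)\log^{5/2}n\big).$$

To prove it, we show that in an optimal elimination ordering only $O(k/t)$ vertices have $t$ or more later neighbours, for every $t\ge 8d$. We then imitate this profile, halving $t$ from about $n$ down to $8d$.

At scale $t$ we hold a set $Y$ of vertices to be eliminated last. Up to logarithmic factors, every component of $G-Y$ has treewidth at most $t$ and at most $t$ neighbours. The bound on the number of neighbours is what nested dissection lacks when degrees are large.

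To restore this bound after halving $t$, we round a linear program. The rounding creates new neighbours, and these are controlled by a second cut taken from an approximate tree decomposition. Logarithmic slack in the linear program ensures that the vertices inherited from larger scales grow by a factor of only $3/2$ per scale. Since $t$ halves, the losses form a convergent series.

**Related work.** Several ingredients have precedents.

- Isolating $O(k)$ vertices that interact with all the induced cycles goes back to the kernels of [14, 15].
- Lemma 3.3 is a close relative of the characterization of chordal probe graphs by Berry, Golumbic and Lipshteyn [3].
- Gupta et al. [13] cut a graph into pieces containing few marked vertices, and use slack to absorb the loss of the rounding. Lemmas 4.1 and 4.2 adapt this idea to counting neighbours of the pieces.
- The rounding in Lemma 4.2 is that of Călinescu, Karloff and Rabani [6].
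- Lemma 2.3 is due to Demaine et al. [8].

On the negative side, Wu et al. [17] exclude constant ratios for the total number of edges under the Small Set Expansion Conjecture.

**Outline of the paper.** Section 2 collects notation and known tools. Section 3 gives the reduction to terminals and proves Theorem 1.2. Section 4 contains three lemmas on cutting a graph into pieces with few neighbours, and Section 5 combines them to prove Theorem 1.3. Theorem 1.1 is derived in Section 6.

## 2 Preliminaries

### 2.1 Graph notation

Graphs are finite and simple. For a vertex set $S$, we write $N(S)$ for the set of vertices outside $S$ that have a neighbour in $S$, and $N[S]=S\cup N(S)$. Components are identified with their vertex sets.

A *hole* is an induced cycle of length at least 4, and a graph is *chordal* if it has no hole. A *completion* of $G$ is a set $F$ of non-edges such that $G+F$ is chordal. Induced subgraphs of chordal graphs are chordal, so $\mathrm{opt}(G')\le\mathrm{opt}(G)$ for every induced subgraph $G'$ of $G$.

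We use two standard facts. Gluing two chordal graphs along a common clique gives a chordal graph. A graph is chordal if and only if it is the intersection graph of a family of subtrees of a tree [11].

A $d$-degenerate graph on $s$ vertices has at most $ds$ edges. We assume $d\ge1$. The degeneracy of a graph can be computed in polynomial time.

### 2.2 Elimination orderings

Let $\pi$ be a linear ordering of $V(G)$. For a vertex $v$, let $C_\pi(v)$ be the component containing $v$ in the subgraph induced by $v$ and all earlier vertices. Put
$$N^+_\pi(v)=N(C_\pi(v)).$$
All vertices of $N^+_\pi(v)$ come after $v$. The *filled graph* $G_\pi$ joins every $v$ to all of $N^+_\pi(v)$. We drop the subscript when the ordering is clear.

**Theorem 2.1** ([16]). *For every ordering $\pi$, the graph $G_\pi$ is a chordal supergraph of $G$. Conversely, for every chordal graph $H\supseteq G$ on $V(G)$ there is an ordering $\sigma$ such that $\{v\}\cup N^+_\sigma(v)$ is a clique of $H$ for every $v$.*

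The following observations are immediate from the definitions.

- **(O1)** If $D$ is connected and $p$ is its last vertex, then $D\subseteq C(p)$. Hence $N(D)\subseteq C(p)\cup N^+(p)$.
- **(O2)** If $D$ is connected, avoids $N^+(v)$, and has a neighbour in $C(v)$, then $D\subseteq C(v)$.
- **(O3)** Restricting $\pi$ to an induced subgraph can only shrink the sets $N^+(v)$.
- **(O4)** If all vertices outside $X'$ come first in $\pi$, then $G_\pi[X']$ contains the torso of $X'$ and has $\sum_{v\in X'}|N^+(v)|$ edges.

### 2.3 Treewidth

The *width* of an ordering is $\max_v|N^+(v)|$. The treewidth $\mathrm{tw}(G)$ is the minimum width of an ordering of $G$.

**Theorem 2.2** ([9]). *There is an integer $\alpha=\alpha(n)=O(\sqrt{\log n})$ such that, given a graph $G$ on at most $n$ vertices, an ordering of width at most $\alpha\cdot\mathrm{tw}(G)$ can be found in polynomial time.*

We include the short proof of the next lemma, because we need it for unbounded $t$.

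**Lemma 2.3** (cf. [8]). *Given a graph $G$ on $n\ge 2$ vertices and an integer $t\ge1$, one can find in polynomial time a set $R$ and an ordering of $G-R$ of width at most $2\alpha t$ such that*
$$|R|\le 3\alpha\log_2 n\cdot|B|$$
*for every set $B$ with $\mathrm{tw}(G-B)\le t$.*

*Proof.* We run the following recursive procedure on induced subgraphs $G'$, starting from $G$. Apply Theorem 2.2 to $G'$, and let $w$ be the width obtained. If $w\le2\alpha t$, keep the ordering and stop.

Otherwise $\mathrm{tw}(G')>2t$. Let $B'=B\cap V(G')$. Since $\mathrm{tw}(G')\le t+|B'|$, we have $|B'|>t$, and so $w+1\le3\alpha|B'|$.

Suppose that $G'$ has a component with more than half of its vertices. Let $v$ be the first vertex with $|C(v)|>|V(G')|/2$, and move $\{v\}\cup N^+(v)$ to $R$. Each component of $C(v)-v$ equals $C(u)$ for some earlier vertex $u$. Hence every remaining component of $G'$ has at most half of its vertices. Whether or not vertices were moved, we now recurse on the remaining components.

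The subgraphs treated at one depth of the recursion are disjoint, and vertices are moved at no more than $\log_2 n$ depths. This gives the bound on $|R|$. Concatenating the orderings that were kept gives the ordering of $G-R$. ∎

## 3 Reduction to a small set of terminals

In this section $G$ is an arbitrary graph and $k=\mathrm{opt}(G)$.

### 3.1 Conflicts

**Definition 3.1.** A *conflict* consists of a vertex $v$, its *centre*, and a *pair* $xy$ of distinct non-adjacent vertices such that $x,y\in N(D)$ for some component $D$ of $G-N[v]$.

Note that $N(D)\subseteq N(v)$. Taking a shortest path from $x$ to $y$ through $D$ shows that $(v,xy)$ is a conflict exactly when $x,v,y$ are consecutive on a hole. All conflicts can be listed in polynomial time.

**Lemma 3.2.** *One can find in polynomial time a set $X$ of at most $9k$ vertices and a set $\mathcal P$ of at most $3k$ pairs of vertices of $X$ such that every conflict has its centre in $X$ or its pair in $\mathcal P$.*

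*Proof.* Greedily choose a maximal family of conflicts with pairwise distinct centres and pairwise distinct pairs. Let $\mathcal P$ be the set of their pairs, and let $X$ consist of all vertices occurring in them. By maximality, every conflict has its centre in $X$ or its pair in $\mathcal P$. It remains to show that the family has at most $3k$ members.

Let $F$ be an optimal completion, and let $(v,xy)$ be a conflict witnessed by a component $D$. Suppose that $xy\notin F$ and that no edge of $F$ is incident to $v$. Then a shortest path in $G+F$ from $x$ to $y$ with all internal vertices in $D$ forms a hole together with $v$, which is impossible.

So either $xy\in F$, or $v$ is an endpoint of an edge of $F$. The first alternative holds for at most $k$ members of the family, and the second for at most $2k$. ∎

### 3.2 Extending a completion

Fix $X$ and $\mathcal P$ from Lemma 3.2, and let $X'\supseteq X$. A pair is *forced by $X'$* if it is the pair of a conflict whose centre lies outside $X'$. Every forced pair belongs to $\mathcal P$, so both of its vertices lie in $X$.

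Let $J(X')$ be the graph $G[X']$ with all forced pairs added as edges. The centre of a conflict is adjacent to both vertices of its pair, so $J(X')$ is a subgraph of the torso of $X'$.

**Lemma 3.3.** *Let $X'\supseteq X$, and let $H'$ be a chordal graph on $X'$ that contains $J(X')$. Then a completion $F$ of $G$ with $F\subseteq E(H')$ can be found in polynomial time.*

*Proof.* Let $\mathcal D$ be the family of all components of $G-N[v]$, over all vertices $v\notin X'$. A pair of vertices *crosses* $D\in\mathcal D$ if one of them lies in $D$ and the other outside $N[D]$. Neighbourhoods in this proof are taken in $G$. No edge of $G$ crosses a member of $\mathcal D$.

**Claim 3.4.** *No forced pair crosses a member of $\mathcal D$.*

*Proof of the claim.* Let $D$ be a component of $G-N[v]$, where $v\notin X'$. Let $(u,xy)$ be a conflict with $u\notin X'$, and suppose that $x\in D$ and $y\notin N[D]$. Since $u$ is adjacent to both $x$ and $y$, we have $u\in N(D)$.

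Take a hole on which $x,u,y$ are consecutive. Its arc from $x$ to $y$ that avoids $u$ has an internal vertex $z\in N(D)$. The vertices $u$ and $z$ are distinct and non-adjacent, because the cycle is induced. Hence $(v,uz)$ is a conflict whose centre is outside $X$. This gives $uz\in\mathcal P$, so $u\in X$, a contradiction. ⋄

For $D\in\mathcal D$, any two non-adjacent vertices of $N(D)$ form a forced pair. Thus $N(D)\cap X'$ is a clique of $J(X')$.

We go through the sets $D\in\mathcal D$ one by one and delete from $H'$ all edges that cross $D$. By Claim 3.4, no edge of $J(X')$ is ever deleted. Each step preserves chordality, because its result is obtained by gluing the subgraphs induced by $N[D]\cap X'$ and by $X'\setminus D$ along the clique $N(D)\cap X'$. Let $H''$ be the final graph, and put $F=E(H'')\setminus E(G)$.

Suppose that $G+F$ has a hole. As $(G+F)[X']=H''$ is chordal, the hole contains a vertex $v\notin X'$. This vertex has the same neighbours in $G+F$ as in $G$. Let $x,y$ be its neighbours on the hole. The rest of the hole is a non-empty path $P$ that avoids $N[v]$.

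No edge of $G+F$ crosses a component of $G-N[v]$. Therefore $P$ lies inside one such component $D$, and $x,y\in N(D)$. But then $xy$ is an edge of $G$ or a forced pair, so it is a chord of the hole. This contradiction shows that $F$ is a completion. ∎

### 3.3 Graphs with an excluded minor

Fix $h$. The class of $K_h$-minor-free graphs is closed under subgraphs and contractions, and it has bounded degeneracy. Its $s$-vertex members have balanced separators of size $O(\sqrt s)$, which can be found in polynomial time [2]. For such a class, Gilbert and Tarjan [12] proved that nested dissection gives every $s$-vertex member a chordal supergraph with $O(s\log s)$ edges.

*Proof of Theorem 1.2.* Let $d=d(h)$ bound the degeneracy. Start with $X'=X$. While some vertex outside $X'$ has more than $2d$ neighbours in $X'$, add it to $X'$. After $s$ additions, $G[X']$ has at least $2ds$ edges and at most $d(|X|+s)$ edges. Hence $s\le|X|$, and at the end $|X'|\le18k$.

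For every pair forced by $X'$, choose a corresponding centre outside $X'$. Let $W$ be the set of chosen centres, so $|W|\le3k$. Compute a chordal supergraph $H_1$ of $G[X'\cup W]$ with $O(k\log k)$ edges, and represent it by subtrees $(T_a)_{a\in X'\cup W}$ of a tree. For $x\in X'$ put
$$T'_x=T_x\cup\bigcup_{w\in W\cap N(x)}T_w .$$
Each $T_w$ in this union meets $T_x$, so $T'_x$ is a subtree. The intersection graph $H'$ of the subtrees $T'_x$ is therefore chordal. It contains $G[X']$. It also contains every forced pair $xy$, since $T'_x$ and $T'_y$ both include the subtree of the chosen centre.

To count the edges of $H'$, let $K_a=\{a\}$ for $a\in X'$ and $K_a=N(a)\cap X'$ for $a\in W$. Then $|K_a|\le2d$. Every edge of $H'$ joins a vertex of $K_a$ to a vertex of $K_b$, where either $ab\in E(H_1)$ or $a=b\in W$. Thus
$$|E(H')|\le4d^2\big(|E(H_1)|+|W|\big)=O(k\log k).$$
Lemma 3.3 now finishes the proof. ∎

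## 4 Cutting a graph into pieces with few neighbours

We first show that a good ordering provides a cheap cut after which every piece sees few vertices of a given set $Y$. This lemma will be applied to an optimal ordering, and only in the analysis.

**Lemma 4.1.** *Let $\sigma$ be an ordering of $G$, let $t,\lambda\ge1$ be integers, and let $B=\{v:|N^+_\sigma(v)|\ge t\}$. For every $Y\subseteq V(G)$ there is a set $Z\subseteq V(G)\setminus Y$ with*
$$|Z|\le|B|+\frac{t}{\lambda}|Y|$$
*such that every component of $G-Y-Z$ has at most $\lambda+t$ neighbours in $Y$.*

*Proof.* Initially all vertices of $Y$ are *unspent*. Scan the vertices outside $B$ in the order $\sigma$. A vertex $v$ *fires* if, when it is scanned, $C(v)$ contains more than $\lambda$ unspent vertices of $Y$. These vertices then become spent.

Let $Z$ be the union of $B$ and of the sets $\{v\}\cup N^+(v)$ over all $v$ that fire, with the vertices of $Y$ removed. At most $|Y|/\lambda$ vertices fire, and each contributes at most $t$ vertices. This gives the bound on $|Z|$.

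Let $D$ be a component of $G-Y-Z$, and let $p$ be its last vertex. Then $p\notin B$ and $p$ did not fire. By (O1), every neighbour of $D$ lies in $N^+(p)$ or in $C(p)$, and $|N^+(p)|<t$.

Consider a neighbour $y\in Y\cap C(p)$ of $D$. If $y$ was spent before $p$ was scanned, then $y\in C(v)$ for some $v$ that precedes $p$ and fired. The set $D$ avoids $N^+(v)$, so (O2) gives $D\subseteq C(v)$. This is impossible, since $p$ comes after $v$.

Thus all such $y$ were unspent when $p$ was scanned. As $p$ did not fire, there are at most $\lambda$ of them. ∎

Next we show that such a cut can be approximated. Let $L=\lceil4(1+\ln n)\rceil$.

**Lemma 4.2.** *Given an $n$-vertex graph $G$, a set $Y\subseteq V(G)$ and an integer $\mu\ge1$, one can find in polynomial time a set $Z\subseteq V(G)\setminus Y$ with the following properties.*

1. *Every component of $G-Y-Z$ has at most $2\mu$ neighbours in $Y$.*
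2. *$|Z|\le L|Z^*|$ for every $Z^*\subseteq V(G)\setminus Y$ such that each component of $G-Y-Z^*$ has at most $\mu$ neighbours in $Y$.*

*Proof.* Let $U=V(G)\setminus Y$. Take non-negative variables $z_v$ for $v\in U$, and $x_{v,y}$ for $v\in U$ and $y\in Y$. We minimize $\sum_vz_v$ subject to
$$\sum_{y\in Y}x_{v,y}\le\mu\quad\text{for all }v\in U,\qquad\qquad x_{v,y}+\sum_{u\in V(P)}z_u\ge1 ,$$
where the second constraint is imposed for every path $P$ in $G[U]$ from $v$ to a neighbour of $y$. A path may consist of a single vertex. The constraints can be separated by shortest-path computations, so the program is solvable in polynomial time.

Its value is at most $|Z^*|$. To see this, let $z$ be the indicator of $Z^*$. Set $x_{v,y}=1$ if $v\notin Z^*$ and $y$ is a neighbour of the component of $v$ in $G-Y-Z^*$, and set $x_{v,y}=0$ otherwise.

Fix an optimal solution. Let $\mathrm{dist}(s,v)$ be the minimum total $z$-weight of a path from $s$ to $v$ in $G[U]$, counting both endpoints, and let $\delta(s,v)=\mathrm{dist}(s,v)-z_v$. Choose $r\in[0,1/4)$ and an ordering of $U$ independently and uniformly at random.

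The *owner* of $v$ is the first $s$ in this ordering with $\delta(s,v)\le r$. An owner exists because $\delta(v,v)=0$. We put $v$ in $Z$ if its owner $s$ satisfies $\mathrm{dist}(s,v)>r$.

Let $u,v\in U\setminus Z$ be adjacent, and let $s$ be the owner of $u$. Then $\delta(s,v)\le\mathrm{dist}(s,u)\le r$, so the owner of $v$ comes no later than $s$. By symmetry, $u$ and $v$ have the same owner.

Consequently all vertices of a component $D$ of $G-Y-Z$ are within distance $r$ of a single vertex, and within distance less than $1/2$ of each other. Fix $v\in D$. Every neighbour $y\in Y$ of $D$ satisfies $x_{v,y}>1/2$, so there are at most $2\mu$ of them. This proves the first property.

To bound $|Z|$, fix $v$ and list the vertices $s_1,s_2,\dots$ of its component in $G[U]$ by non-decreasing $\delta(s_i,v)$. For $v$ to enter $Z$ with owner $s_i$, two independent events must occur:

- $r\in[\delta(s_i,v),\,\delta(s_i,v)+z_v)$, which has probability at most $4z_v$;
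- $s_i$ precedes $s_1,\dots,s_{i-1}$ in the random ordering, which has probability $1/i$.

Summing over $i$ gives $\Pr(v\in Z)\le Lz_v$. Hence $\mathbb E|Z|\le L|Z^*|$.

Finally, the random choices can be removed. Only $O(n^2)$ values of $r$ behave differently, and we try all of them. Fix $r$ and a prefix of the ordering. A vertex $v$ that has no owner yet will be owned by a uniformly random $s$ with $\delta(s,v)\le r$. So the conditional expectation of $|Z|$ can be computed, and the ordering can be built by the method of conditional expectations. ∎

Lemma 4.2 controls only the neighbours in $Y$, and a piece may still have many neighbours in $Z$. The last lemma of this section repairs this when an ordering of small width is available. A *suffix* of an ordered set $S$ is a subset that, together with any of its vertices, contains all later vertices of $S$.

**Lemma 4.3.** *Given a graph $J$, an ordering of $J$ of width at most $w$, and a set $M\subseteq V(J)$, one can find in polynomial time a set $S\supseteq M$ with $|S|\le2|M|$ and the following property. For every suffix $S'$ of $S$, each component of $J-S'$ has at most $3w+1$ neighbours in $J$.*

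*Proof.* Start with $S=M$, with no vertex spent, and scan the vertices of $J$ in order. A vertex $v$ *fires* if $C(v)$ contains at least $2(w+1)$ unspent vertices of the current set $S$. In that case we add $\{v\}\cup N^+(v)$ to $S$ and declare all vertices of $S\cap C(v)$ spent.

If $q$ vertices fire, then
$$2(w+1)q\le|S|\le|M|+(w+1)q .$$
Hence $(w+1)q\le|M|$ and $|S|\le2|M|$.

Let $S'$ be a suffix of $S$, let $D$ be a component of $J-S'$, and let $p$ be the last vertex of $D$. By (O1), at most $w$ neighbours of $D$ lie outside $C(p)$.

Suppose that $D$ has a neighbour $y\in C(p)$. Then $y\in S'$ and $y$ precedes $p$. Since $p\notin S'$ and $S'$ is a suffix, we have $p\notin S$. In particular, $p$ did not fire. A vertex that fires adds only itself and later vertices, so $y$ already belonged to $S$ when $p$ was scanned.

Assume that $y$ was spent at that moment. Then $y\in C(v)$ for some $v$ that precedes $p$ and fired. All vertices of $N^+(v)$ lie in $S$ and come after $y$, so $N^+(v)\subseteq S'$. By (O2) we get $D\subseteq C(v)$, contradicting $p\in D$.

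So every neighbour of $D$ in $C(p)$ was an unspent vertex of $S$ when $p$ was scanned. There are at most $2w+1$ such vertices, and the bound $3w+1$ follows. ∎

## 5 Finding a torso with a sparse triangulation

In this section we prove Theorem 1.3. Let $G$ be a $d$-degenerate graph on $n\ge2$ vertices, and let $k=\mathrm{opt}(G)$. Define the scales
$$t_i=2^i\cdot8d\qquad(i=0,1,\dots,m),$$
where $m\geq 0$ is the least integer with $t_m\ge n$.

For the analysis, fix an optimal completion $F$ and an ordering $\sigma$ given by Theorem 2.1 for $H=G+F$. Put
$$B_i=\{v:|N^+_\sigma(v)|\ge t_i\}.$$

### 5.1 Few vertices are expensive

The next lemma is the only place in this section where degeneracy is used. Its bound does not involve the number of vertices or edges of $G$.

**Lemma 5.1.** $\displaystyle\sum_{i=0}^m t_i|B_i|\le32k.$

*Proof.* Fix $i$ and write $t=t_i$. Let $A_i$ be the set of vertices incident to at least $t/4$ edges of $F$. We first show that $|B_i|\le2|A_i|$.

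Let $v\in B_i\setminus A_i$, and let $Q=N^+_\sigma(v)$. Then $|Q|\ge t$, and $Q\cup\{v\}$ is a clique of $G+F$.

If $Q\setminus A_i$ is non-empty, it contains a vertex with at most $d$ neighbours in $G[Q\setminus A_i]$. This vertex is incident to at least $|Q\setminus A_i|-1-d$ edges of $F$, and to fewer than $t/4$. So in all cases
$$|Q\setminus A_i|<t/4+d+1 .$$
Moreover, fewer than $t/4$ vertices of $Q$ are joined to $v$ by edges of $F$. The number of neighbours of $v$ in $A_i$, counted in $G$, is therefore greater than
$$t-(t/4+d+1)-t/4=t/2-d-1\ge 3d-1\ge2d .$$
Counting the edges of $G[A_i\cup B_i]$ gives
$$2d\,|B_i\setminus A_i|\le d\,\big(|A_i|+|B_i\setminus A_i|\big).$$
Thus $|B_i\setminus A_i|\le|A_i|$, as claimed.

A vertex incident to $f$ edges of $F$ belongs to $A_i$ only if $t_i\le4f$, and these scales sum to at most $8f$. The numbers $f$ sum to $2k$ over all vertices. Hence $\sum_it_i|A_i|\le16k$, and the lemma follows. ∎

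### 5.2 The construction

Put
$$a=3\alpha\log_2n=O(\log^{3/2}n),\qquad b=8L+2+13\alpha=O(\log n).$$

For each $i$, apply Lemma 2.3 with $t=t_i$. We obtain a set $R_i$ and an ordering $\pi_i$ of $G-R_i$ of width at most $2\alpha t_i$. By (O3) we have $\mathrm{tw}(G-B_i)<t_i$, so
$$|R_i|\le a|B_i| .\tag{1}$$
In particular $R_m=\emptyset$, because $B_m=\emptyset$.

We construct sets $\emptyset=Y_m\subseteq Y_{m-1}\subseteq\dots\subseteq Y_0$ with $R_i\subseteq Y_i$. Given $Y_{i+1}$, we proceed in three steps.

1. Apply Lemma 4.2 to $G$ with $Y=Y_{i+1}$ and $\mu=(4L+1)t_i$. Call the result $Z_i$.
2. Since $R_{i+1}\subseteq Y_{i+1}$, the ordering $\pi_{i+1}$ restricts to an ordering of $G-Y_{i+1}$. By (O3) its width is at most $4\alpha t_i$. Apply Lemma 4.3 to this graph and this ordering, with $M=(R_i\cup Z_i)\setminus Y_{i+1}$. Call the result $S_i$.
3. Put $Y_i=Y_{i+1}\cup S_i$.

The terminals are added last. Apply Lemma 4.3 to $G-Y_0$, with the restriction of $\pi_0$ and with $M=X\setminus Y_0$. Call the result $S_*$, and put
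$$X'=Y_0\cup S_* .$$

Let $\pi$ be the ordering of $G$ that lists the sets
$$V(G)\setminus X',\quad S_*,\quad S_0,\quad S_1,\quad\dots,\quad S_{m-1}$$
one after another. The first set is ordered arbitrarily, $S_*$ is ordered by $\pi_0$, and each $S_i$ is ordered by $\pi_{i+1}$.

The algorithm outputs $X'$ and $H'=G_\pi[X']$. It runs in polynomial time. By Theorem 2.1 and (O4), the graph $H'$ is chordal and contains the torso of $X'$.

### 5.3 Analysis

**Claim 5.2.** *Every component of $G-Y_i$ has at most $bt_i$ neighbours.*

*Proof.* This is trivial for $i=m$. Let $i<m$, and let $D$ be a component of $G-Y_i$.

Since $Z_i\subseteq S_i$, the set $D$ lies inside a component of $G-Y_{i+1}-Z_i$. By Lemma 4.2, it has at most $(8L+2)t_i$ neighbours in $Y_{i+1}$.

By Lemma 4.3 with $S'=S_i$, it has at most $12\alpha t_i+1\le13\alpha t_i$ neighbours in $S_i$. It has no other neighbours. ∎

**Claim 5.3.** *If $v\in S_i$, then $|N^+_\pi(v)|\le3bt_i$. If $v\in S_*$, then $|N^+_\pi(v)|\le2bt_0$.*

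*Proof.* Let $v\in S_i$, and let $S'$ be the set of vertices of $S_i$ that come after $v$. The vertices after $v$ in $\pi$ are exactly those of $S'\cup Y_{i+1}$. So $C_\pi(v)$ is a component of $(G-Y_{i+1})-S'$.

By Lemma 4.3, it has at most $13\alpha t_i\le bt_i$ neighbours in $S'$. It lies inside a component of $G-Y_{i+1}$, so by Claim 5.2 it has at most $bt_{i+1}=2bt_i$ neighbours in $Y_{i+1}$.

For $v\in S_*$, the same argument gives at most $6\alpha t_0+1\le bt_0$ neighbours in $S_*$ and at most $bt_0$ neighbours in $Y_0$. ∎

**Claim 5.4.** $\displaystyle\sum_{i=0}^m t_i|Y_i|\le256(a+L)k.$

*Proof.* Let $i<m$. Apply Lemma 4.1 to $\sigma$ with $Y=Y_{i+1}$, $t=t_i$ and $\lambda=4Lt_i$. It gives a set $Z^*$ of size at most $|B_i|+|Y_{i+1}|/(4L)$ such that every component of $G-Y_{i+1}-Z^*$ has at most $(4L+1)t_i$ neighbours in $Y_{i+1}$. By Lemma 4.2,
$$|Z_i|\le L|B_i|+\tfrac14|Y_{i+1}| .\tag{2}$$
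We have $|S_i|\le2(|R_i|+|Z_i|)$, so (1) and (2) give
$$|Y_i|\le\tfrac32|Y_{i+1}|+2(a+L)|B_i| .$$
Multiplying by $t_i=t_{i+1}/2$, we obtain
$$t_i|Y_i|\le\tfrac34\,t_{i+1}|Y_{i+1}|+2(a+L)\,t_i|B_i| .$$
Sum over $i<m$, recall that $Y_m=\emptyset$, and move the first term to the left-hand side. This yields
$$\sum_it_i|Y_i|\le8(a+L)\sum_it_i|B_i| ,$$
and Lemma 5.1 finishes the proof. ∎

*Proof of Theorem 1.3.* We have $X\subseteq X'$ and $|S_*|\le2|X|$. By Claim 5.4,
$$|X'|\le2|X|+|Y_0|\le 2|X|+O(k\log^{3/2}n).$$
By (O4) and Claims 5.3 and 5.4,
$$|E(H')|\le2bt_0|S_*|+3b\sum_{i<m}t_i|S_i|\le32\,bd\,|X|+768\,b(a+L)k .$$
The right-hand side is $O(d|X|\log n+k\log^{5/2}n)$. ∎

## 6 Approximating Minimum Fill-In

Lemma 3.2, Theorem 1.3 and Lemma 3.3 already give the ratio $O(d\log n+\log^{5/2}n)$. To replace $n$ by $k$, we run the algorithm of Theorem 1.3 on a small induced subgraph.

*Proof of Theorem 1.1.* Assume that $G$ is not chordal, so $k\ge1$. Compute $X$ and $\mathcal P$ by Lemma 3.2.

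For $\ell=1,2,4,\dots$ do the following. For every pair $xy\in\mathcal P$, select $\ell$ distinct centres of conflicts with pair $xy$, or all such centres if there are fewer. Let $G_\ell$ be the subgraph of $G$ induced by $X$ and the selected centres. Apply Theorem 1.3 to $G_\ell$ and $X$, obtaining $X'$ and $H'$. Stop as soon as $|X'|<\ell$.

The graph $G_\ell$ is $d$-degenerate, has at most $12k\ell$ vertices, and satisfies $\mathrm{opt}(G_\ell)\le k$. Hence
$$|X'|\le18k+O\big(k\log^{3/2}(12k\ell)\big).$$
The loop therefore stops with $\ell=O(k^2)$. At that point $G_\ell$ has $O(k^3)$ vertices, so
$$|E(H')|=O(d\log k+\log^{5/2}k)\cdot k .$$

We check that $H'$ contains $J(X')$, where forced pairs are defined with respect to the whole graph $G$. Clearly $H'$ contains $G[X']=G_\ell[X']$.

Let $xy$ be a pair forced by $X'$, so $xy\in\mathcal P$. We claim that one of the centres selected for $xy$ lies outside $X'$. If all its centres were selected, this holds by the definition of a forced pair. Otherwise $\ell>|X'|$ centres were selected, and it holds by counting.

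Such a centre is a common neighbour of $x$ and $y$ in $G_\ell$. So $xy$ is an edge of the torso of $X'$ in $G_\ell$, and hence of $H'$.

Lemma 3.3 now gives a completion of $G$ with at most $|E(H')|$ edges. ∎

Every vertex of $G_\ell$ lies on a hole of $G$. So Theorem 1.1 remains true when $d$ is only the degeneracy of the subgraph induced by the vertices that lie on holes.

## 7 Conclusions

We have shown that Minimum Fill-In has a polylogarithmic approximation in all graphs of bounded degeneracy, with the ratio measured on the added edges alone. Neither vertices of high degree nor an optimum far below the size of the graph is an obstacle.

The main question left open is whether the factor $d$ can be removed. Lemmas 3.2 and 3.3 and all of Section 4 hold in arbitrary graphs. The step that fails is Lemma 5.1. In a dense graph, many vertices can have large sets $N^+(v)$ that consist almost entirely of their own neighbours and so cost little. Our construction charges for all of $N^+(v)$, whereas a general algorithm would have to charge only for $N^+(v)\setminus N(v)$. Bipartite graphs are a natural first test case.

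A second question is whether the ratio $O(\log k)$ of Theorem 1.2 can be lowered to a constant, at least for planar graphs.
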